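\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\ex{{\bf e}}
\def\indic{{\bf 1}}
\def\hR{\widehat R}
\def\Asl{\mathrm{Asl}}

\title[Criteria for aging in trap models]{Necessary and sufficient conditions for scaling limit and aging in trap models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{trap model, random walk, scaling limit, aging, arcsine law, regular variation}

\begin{document}
\maketitle

{\footnotesize\noindent{\slshape\bfseries Abstract.}
We consider trap models driven by an arbitrary random walk on a countable group, with i.i.d.\ traps of arbitrary law. For $0<\alpha<1$, we prove that the arcsine aging law holds if and only if the tail of the traps is regularly varying with index $-\alpha$ and the truncated Green function of the walk is slowly varying. The same two conditions characterize the inverse stable scaling limit. We also find the exact condition for quenched aging in probability, and a sum rule valid for every walk. For the directed trap model, we determine all trap laws for which the two-time function converges.\par}

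\section{Introduction}

A system \emph{ages} when its correlations between times $t$ and $th$ converge, as $t\to\infty$, to a non-degenerate function of $h$. The basic example is Bouchaud's \emph{trap model} \cite{B}, in which a random walk is slowed down at each site $x$ by a random factor $\tau_x$. Suppose that the tail of $\tau_x$ decays like $u^{-\alpha}$, with $0<\alpha<1$. The probability of finding the particle at the same site at both times then often converges to the generalized arcsine law. This holds for the simple random walk on $\z^d$, $d\ge2$ \cite{BCM,BC07,GS}, and a general mechanism is given in \cite{BC08}. The symmetric walk on $\z$ behaves differently \cite{FIN}, as do stable walks of index larger than one \cite{BF}. Zindy \cite{Z} showed that a drift restores the arcsine law on $\z$, and that the scaling limit is then an inverse stable subordinator. Vanishing drifts are treated in \cite{GMW}.

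The closest earlier work is that of Fontes and Mathieu \cite{FM}. They assume that the tail of the traps is regularly varying, and prove aging for every transient walk on $\z^d$. For recurrent walks with a slowly varying return-time tail and a law of large numbers for the range, they prove aging after integration in time. They obtain convergence in probability with respect to the environment when two independent ranges have a small intersection. \v Cern\'y and Wassmer \cite{CW} assume the same slow variation. They show that a scaling limit of the clock must be linear or stable, and give sufficient conditions for each case. Slowly varying traps on $\z$ are studied in \cite{CFK,M}. As far as we know, necessary conditions for arcsine aging were available only when the particle never revisits a site, through the Dynkin--Lamperti theorem of renewal theory \cite[\S8.6]{BGT}.

Here we characterize the universality class of the arcsine law, with no a priori assumption on the walk or on the traps. The main point is the converse: irregular traps and recurrence of the walk cannot compensate each other so as to produce the arcsine law. In the direct statement, we remove the time integration of \cite{FM}, so that aging holds, for instance, for every genuinely planar walk.

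The proofs use no decomposition into deep and shallow traps. We observe the particle at exponential times, where the dependence on a single trap is explicit. This is the rank-one perturbation familiar from single-site approximations in disordered media. We return to fixed times with inequalities of the kind used by Kingman \cite{K} for $p$-functions.

Section \ref{s:results} contains the statements and Section \ref{s:prelim} the common estimates. The four theorems are proved, in order, in Sections \ref{s:scaling}--\ref{s:sum}.

\section{Notations and main results}\label{s:results}

Let $\Gamma$ be a countable group with identity $o$. Let $\nu$ be a probability on $\Gamma\setminus\{o\}$ whose support generates an infinite subgroup. The \emph{embedded walk} $(Y_u)_{u\ge0}$ starts at $o$ and jumps from $x$ to $xz$ at rate $\nu(z)$. Its range is a.s.\ infinite. Let $(\tau_x)_{x\in\Gamma}$ be i.i.d.\ in $(0,\infty)$ and independent of $Y$. The \emph{clock} and the \emph{trap model} are
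\[
A_u:=\int_0^u\tau_{Y_r}\d r,\qquad X_t:=Y_{A^{-1}(t)}.
\]
We write $\p$ for the annealed law and $\p^\tau$ for the law given $\tau$. A subscript indicates another starting point. Under $\p^\tau$, the process $X$ is a Markov chain which waits at $x$ for an exponential time of mean $\tau_x$. The \emph{directed trap model} of \cite{Z} is the case $\Gamma=\z$, $\nu(\pm1)=\frac12\pm\varepsilon$, $0<\varepsilon\le\frac12$.

Let $H_x$ be the hitting time of $x$ by $Y$, with $H_o=0$. Let $\ex_\theta$ be an independent exponential variable of rate $\theta$, and $\ex:=\ex_1$. Put
\[
G(u):=\int_0^u\p(Y_r=o)\d r,\qquad w_\theta(x):=\p(H_x<\ex_\theta),\qquad m(\theta):=\sum_xw_\theta(x).
\]
For $\alpha\in[0,1]$, we consider three conditions.
\begin{itemize}
\item[(T$_\alpha$)] $u\mapsto\e[\tau_o\wedge u]$ is regularly varying at infinity with index $1-\alpha$.
\item[(W)] $G$ is slowly varying at infinity.
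\item[(I)] $\sum_xw_\theta(x)^2=o(m(\theta))$ as $\theta\to0$.
\end{itemize}
For $\alpha<1$, (T$_\alpha$) means that $\p(\tau_o>u)$ is regularly varying with index $-\alpha$. Condition (W) is the slow variation assumption of \cite{FM,CW}, written in terms of $G$. It holds for transient walks. It also holds for genuinely planar walks, since these satisfy $\p(Y_u=o)\le C/u$. It fails for the simple symmetric walk on $\z$. Condition (I) is a small-intersection condition as in \cite{FM}. We shall see that it implies (W), and that it is equivalent to (W) for symmetric $\nu$.

Let $V_\alpha$ be the subordinator with $\e[\ee^{-lV_\alpha(u)}]=\ee^{-ul^\alpha}$.

\begin{theorem}\label{t:scaling}
Let $0<\alpha<1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some positive function $b$ and every $t>0$, $A^{-1}(Nt)/b(N)$ converges in law to $V_\alpha^{-1}(t)$ as $N\to\infty$.
\item[(b)] Conditions {\rm(T$_\alpha$)} and {\rm(W)} hold.
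\end{enumerate}
In this case the processes converge in law for the locally uniform topology, for any $b=b(N)\to\infty$ such that
\begin{equation}\label{e:b}
\frac{b}{G(b)}\,\p\Big(\tau_o>\frac N{G(b)}\Big)\longrightarrow\frac{\sin(\alpha\pi)}{\alpha\pi}.
\end{equation}
\end{theorem}

On $\z^d$, the implication (b)$\Rightarrow$(a) is essentially contained in \cite{FM,CW}. The converse is the new part.

\begin{corollary}\label{c:directed}
Let $0<\alpha<1$ and $\Gamma=\z$. Suppose that $\nu$ has a finite mean $v>0$, and put $\gamma:=1/G(\infty)$. There is a positive function $b$ such that $X_{Nt}/b(N)$ converges in law to $V_\alpha^{-1}(t)$ for all $t$ if and only if {\rm(T$_\alpha$)} holds. The convergence is then locally uniform, with
\[
b(N)=\frac{\sin(\alpha\pi)}{\alpha\pi}\,\frac{v\gamma^{\alpha-1}}{\p(\tau_o>N)}.
\]
\end{corollary}

For the directed model $v=\gamma=2\varepsilon$, which gives the constant of \cite{Z}. To state the main result, put
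\[
\Asl_\alpha(y):=\frac{\sin(\alpha\pi)}\pi\int_0^yz^{\alpha-1}(1-z)^{-\alpha}\d z\quad(0<\alpha<1),\qquad\Asl_0:=1,\quad\Asl_1:=0.
\]

\begin{theorem}\label{t:aging}
Let $0<\alpha<1$. We have
\[
\lim_{t\to\infty}\p(X_{th}=X_t)=\Asl_\alpha(1/h)\qquad\text{for all }h>1
\]
if and only if {\rm(T$_\alpha$)} and {\rm(W)} hold.
\end{theorem}

\begin{theorem}\label{t:quenched}
Let $0<\alpha<1$. We have $\p^\tau(X_{th}=X_t)\to\Asl_\alpha(1/h)$ in probability for all $h>1$ if and only if {\rm(T$_\alpha$)} and {\rm(I)} hold.
\end{theorem}

For the directed model, $w_\theta$ is geometric on each half-line and $\sum_xw_\theta(x)^2/m(\theta)\to1/2$. Its arcsine law is therefore only annealed, as observed in \cite{FM}.

The last theorem covers the endpoints and the walks that violate (W). Put
\[
\Pi(T):=\frac1{T^2}\int_0^T\!\!\int_0^T\p(X_s=X_t)\d s\d t.
\]

\begin{theorem}\label{t:sum}
\begin{enumerate}
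\item[(i)] For every walk and every $\alpha\in[0,1]$, {\rm(T$_\alpha$)} implies $\Pi(T)\to1-\alpha$. The converse holds if $\alpha\in\{0,1\}$ or if {\rm(W)} holds.
\item[(ii)] For every walk, $\p(X_{th}=X_t)\to1$ for all $h>1$ if and only if {\rm(T$_0$)} holds.
\item[(iii)] Under {\rm(W)}, and in particular for the directed model, $\lim_t\p(X_{th}=X_t)$ exists for all $h>1$ if and only if {\rm(T$_\alpha$)} holds for some $\alpha\in[0,1]$. The limit is then $\Asl_\alpha(1/h)$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
By (i), under (T$_\alpha$) any aging function, written as a function of $1/h\in(0,1)$, has integral $1-\alpha$. This includes the non-arcsine function of \cite{FIN}. For stable subordinators the value $1-\alpha$ is classical, see \cite{PY}. When $\alpha=1$ and (W) fails, we prove decorrelation only in the mean sense of (i). Almost sure convergence, and jump rates depending on the neighbouring traps as in \cite{GS}, are not considered.
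\end{remark}

\section{Preliminary estimates}\label{s:prelim}

We use without further reference Karamata's Tauberian theorems for Laplace and Stieltjes transforms, the monotone density theorem and the uniform convergence theorem \cite[\S\S1.5, 1.7]{BGT}.

\subsection{The environment}
Let $f(u):=u/(1+u)$ and
\[
\Phi(s):=\e f(s\tau_o),\qquad a(s):=\frac{s\Phi'(s)}{\Phi(s)},\qquad q(s,s'):=\frac{\e[f(s\tau_o)f(s'\tau_o)]}{\Phi(s)}.
\]
The function $\Phi$ is concave and increases strictly from $0$ to $1$. The identity $f(s'u)-f(su)=(s'/s-1)f(su)(1-f(s'u))$ gives
\begin{equation}\label{e:q}
\frac{\Phi(s')}{\Phi(s)}-1=\Big(\frac{s'}s-1\Big)(1-q(s,s')),\qquad q(s,s)=1-a(s).
\end{equation}
If $u$ is multiplied by a factor in $[1/\omega,\omega]$, so are $f(u)$ and $1-f(u)$. Hence, if $s$ and $s'$ are multiplied by such factors, $q$ and $1-q$ are multiplied by factors in $[\omega^{-3},\omega^3]$.

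We have $\Phi(s)=\int_0^\infty s(1+su)^{-2}\p(\tau_o>u)\d u$. Therefore
\[
{\rm(T}_\alpha{\rm)}\iff\Phi\text{ is regularly varying at $0$ with index }\alpha\iff a(0+)=\alpha.
\]
In this case, as $s\to0$,
\begin{equation}\label{e:F}
q(s,cs)\longrightarrow F(c):=\frac{c-c^\alpha}{c-1}\qquad(F(1):=1-\alpha).
\end{equation}
If moreover $0<\alpha<1$, then $\Phi(s)\sim\frac{\alpha\pi}{\sin(\alpha\pi)}\p(\tau_o>1/s)$.

The function $\chi(u):=-\log\e[\ee^{-u\tau_o}]$ is continuous, concave and increasing, with $\chi(0)=0$. We have $\Phi(s)=\e[1-\ee^{-\chi(s\ex)}]$ and $\chi(s)\indic_{\{\ex\ge1\}}\le\chi(s\ex)\le(1+\ex)\chi(s)$. So, for every trap law,
\begin{equation}\label{e:chi}
\e\chi(s\ex)\sim\Phi(s),\qquad\e[\chi(s\ex)^2]=o(\Phi(s)),\qquad s\to0.
\end{equation}

\subsection{The embedded random walk}
Let $L_u(x)$ be the time spent by $Y$ at $x$ before $u$, and let $1/k(\theta):=\e L_{\ex_\theta}(o)$. Given $H_x<\ex_\theta$, the variable $L_{\ex_\theta}(x)$ is exponential with rate $k(\theta)$. Summing over $x$ gives $m(\theta)=k(\theta)/\theta$. The function $m$ is continuous and decreases from $\infty$ to $1$. If $\eta\in(0,\infty]$ is the length of an excursion of $Y$ from $o$, then $k(\theta)=\theta+1-\e[\ee^{-\theta\eta}]$. So $k$ is concave and strictly increasing.

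Condition (W) holds if and only if $k$ is slowly varying at $0$, and then $k(\theta)\sim1/G(1/\theta)$. Differentiating $1/k$ and using the Chapman--Kolmogorov equation, we find
\[
\frac{\theta k'(\theta)}{k(\theta)}=\frac1{m(\theta)}\sum_xw_\theta(x)w_\theta(x^{-1}).
\]
Thus (W) means that the right-hand side tends to $0$. By the Cauchy--Schwarz inequality, (I) implies (W). The two conditions coincide for symmetric $\nu$.

\begin{lemma}\label{l:S}
Let $S_\lambda(u):=\sum_x\chi(\lambda L_u(x))$. Then $\e S_\lambda(\ex_\theta)=m(\theta)\,\e\chi(\lambda\ex/k(\theta))$. If $\xi$ is a constant or $\xi=\ex_\theta$, then $\e[S_\lambda(\xi)^2]\le2(\e S_\lambda(\xi))^2$.
\end{lemma}
\begin{proof}
The first claim follows from the law of $L_{\ex_\theta}(x)$. By subadditivity of $\chi$,
\begin{equation}\label{e:subadd}
S_\lambda(u')-S_\lambda(u)\le\sum_x\chi\big(\lambda(L_{u'}(x)-L_u(x))\big),\qquad u<u'.
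\end{equation}
The right-hand side is independent of the past at time $u$, and has the law of $S_\lambda(u'-u)$. Insert this in $S_\lambda(\xi)^2=2\int_0^\xi(S_\lambda(\xi)-S_\lambda(u))\d S_\lambda(u)$ to get the second claim.
\end{proof}

\subsection{Marks and scales}
Given $(\tau,Y)$, put Poisson \emph{marks} on the time axis of $Y$, with intensity $\lambda\tau_{Y_u}\d u$. Let $\zeta_\lambda$ be the first mark, and $\zeta^x_\lambda$ the first mark at which $Y\ne x$. Then $T_\lambda:=A_{\zeta_\lambda}$ is exponential with rate $\lambda$ and independent of $(\tau,Y)$, and $X_{T_\lambda}=Y_{\zeta_\lambda}$. Call $x$ \emph{marked} if $Y$ is at $x$ at some mark before $\ex_\theta$. Then
\begin{equation}\label{e:marked}
\p_z^\tau(x\text{ is marked})=w_\theta(z^{-1}x)\,f(\lambda\tau_x/k(\theta)).
\end{equation}
The annealed mean number of marked sites is therefore
\[
J=J(\lambda,\theta):=m(\theta)\,\Phi(\lambda/k(\theta)).
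\]

\begin{lemma}\label{l:J}
We have $\dfrac J{1+J}\le\p(\zeta_\lambda<\ex_\theta)\le J$ and $\p(\zeta_\lambda^o>\ex_\theta)\le\dfrac2{1+J}$.
\end{lemma}
\begin{proof}
The upper bound by $J$ is a first moment bound. Put $s:=\lambda/k(\theta)$ and let $D$ be $\Gamma$ or $\Gamma\setminus\{o\}$. Let $\zeta$ be the first mark at which $Y\in D$, and $r_x:=\p^\tau(\zeta<\ex_\theta,Y_\zeta=x)$. By the strong Markov property, the quenched mean number of marked sites in $D$ is
\[
\sum_{x\in D}r_x\Big(1+\sum_{y\in D\setminus\{x\}}w_\theta(x^{-1}y)f(s\tau_y)\Big).
\]
For $y\ne x$, $r_x$ is nonincreasing in $\tau_y$. Chebyshev's association inequality in the variable $\tau_y$ gives $\e[r_xf(s\tau_y)]\le\e[r_x]\Phi(s)$. So the annealed mean is at most $(1+J)\,\p(\zeta<\ex_\theta)$. This mean equals $J$ when $D=\Gamma$, and $J-\Phi(s)\ge J-1$ otherwise.
\end{proof}

The function $J$ is continuous, is concave and increasing in $\lambda$, and decreases strictly in $\theta$ from $\infty$ to $0$. For $K>0$, define
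\[
J(\lambda,\theta_K(\lambda))=K,\qquad\sigma_K(\lambda):=\frac\lambda{k(\theta_K(\lambda))},\qquad\text{so that}\quad m(\theta_K)\Phi(\sigma_K)=K.
\]
As functions of $\lambda$, both $\theta_K$ and $\sigma_K$ are continuous and nondecreasing, and tend to $0$ at $0$. The ratio $\sigma_K(\lambda)/\lambda$ is nonincreasing. As functions of $K$, $\theta_K$ decreases and $\sigma_K$ increases. We abbreviate
\[
\sigma:=\sigma_1,\qquad\kappa(\lambda):=k(\theta_1(\lambda))=\lambda/\sigma(\lambda).
\]

\subsection{The trap occupied at an exponential time}
Put
\[
W_\lambda(x):=\p^\tau(H_x<\zeta_\lambda),\qquad s_\lambda(x):=\lambda\,\e^\tau_x[L_{\zeta_\lambda^x}(x)].
\]
\emph{Neither quantity depends on $\tau_x$.} Under $\p_x^\tau$, the variable $L_{\zeta^x_\lambda}(x)$ is exponential with rate $1-\e_x^\tau[\ee^{-\lambda\eta'}]$, where $\eta'$ is the length of an excursion of $X$ from $x$. This rate is concave and nondecreasing in $\lambda$, so
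\begin{equation}\label{e:mono}
s_\lambda(x)\le s_{c\lambda}(x)\le c\,s_\lambda(x),\qquad c\ge1.
\end{equation}
Marks at $x$ arrive at rate $\lambda\tau_x$ in local time. Hence $\p^\tau(X_{T_\lambda}=x)=W_\lambda(x)f(s_\lambda(x)\tau_x)$.

Let $R^\tau(t,s):=\p^\tau(X_{t+s}=X_t)$. Let $\hR^\tau(\lambda,\mu)$ be its average over independent exponential times $t$ and $s$ of rates $\lambda$ and $\mu$. Let $R$ and $\hR$ be the annealed versions. The Markov property gives
\begin{equation}\label{e:exact}
\hR^\tau(\lambda,\mu)=\sum_xW_\lambda(x)\,f(s_\lambda(x)\tau_x)\,f(s_\mu(x)\tau_x).
\end{equation}
In particular, $\hR$ is nondecreasing in $\mu$. Integrating the term $x$ first over $\tau_x$, we obtain
\begin{equation}\label{e:exact2}
\hR(\lambda,\mu)=\e\,q\big(s_\lambda(X_{T_\lambda}),s_\mu(X_{T_\lambda})\big).
\end{equation}

\begin{lemma}\label{l:s}
For $K>0$, $0<\delta<1$ and $x\in\Gamma$,
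\[
\p\big(s_\lambda(x)<(1-\delta)\sigma_K(\lambda)\big)\le\frac K\delta,\qquad\p\Big(s_\lambda(x)>\frac{\sigma_K(\lambda)}{1-\delta}\Big)\le\frac2{\delta K}.
\]
\end{lemma}
\begin{proof}
We may take $x=o$. Put $\theta=\theta_K(\lambda)$. The mean time spent at $o$ before $\ex_\theta$, or before $\zeta^o_\lambda$, is largest when the walk starts at $o$. The strong Markov property at $\zeta_\lambda^o$ and at $\ex_\theta$ therefore gives
\[
\sigma_K(\lambda)\le s_\lambda(o)+\p^\tau(\zeta^o_\lambda<\ex_\theta)\,\sigma_K(\lambda),\qquad s_\lambda(o)\le\sigma_K(\lambda)+\p^\tau(\zeta^o_\lambda>\ex_\theta)\,s_\lambda(o).
\]
Now apply Markov's inequality and Lemma \ref{l:J}.
\end{proof}

\begin{lemma}\label{l:transfer}
For each $x$, let $B_x$ be an event depending only on $(\tau_y)_{y\ne x}$, with $\p(B_x)\le\delta$. Then $\p(B_{X_{T_\lambda}})\le2\sqrt\delta$.
\end{lemma}
\begin{proof}
If $\zeta_\lambda<\ex_\theta$, the site $X_{T_\lambda}$ is marked. By \eqref{e:marked} and Lemma \ref{l:J}, the probability is at most $(1+J)^{-1}+J\delta$. Choose $\theta$ so that $J=\delta^{-1/2}$.
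\end{proof}

The next lemma compares $\hR$ with deterministic quantities. Its errors are multiplicative, which is essential for the converse statements.

\begin{lemma}\label{l:comp}
{\rm(i)} We have $\hR(\lambda,\mu)\ge\frac1{80}\,q(\sigma_{1/10}(\lambda),\sigma_{1/10}(\mu))$.

{\rm(ii)} For $K\ge10^4$, put
\[
\omega:=\frac1{1-K^{-1/2}}\max_{l\in\{\lambda,\mu\}}\frac{\sigma_K(l)}{\sigma_{1/K}(l)},\qquad\beta:=(1-5K^{-1/4})\,\omega^{-3}.
\]
Then, with $q=q(\sigma(\lambda),\sigma(\mu))$,
\begin{equation}\label{e:comp}
\hR(\lambda,\mu)\ge\beta q,\qquad1-\hR(\lambda,\mu)\ge\beta(1-q).
\end{equation}
In particular, $|\hR(\lambda,\mu)-q|\le1-\beta$.
\end{lemma}
\begin{proof}
For any $\theta$ and any event $B$ of the environment,
\begin{equation}\label{e:W}
\begin{gathered}
\e[W_\lambda(x)\indic_B]\ge w_\theta(x)\p(B)-\p(\zeta_\lambda\le H_x<\ex_\theta),\\
\sum_x\p(\zeta_\lambda\le H_x<\ex_\theta)\le J(\lambda,\theta)\,m(\theta).
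\end{gathered}
\end{equation}
The second bound uses the strong Markov property at $\zeta_\lambda$ and Lemma \ref{l:J}.

(i) Put $\theta=\theta_{1/10}(\lambda)$, $s=\sigma_{1/10}(\lambda)$ and $s'=\sigma_{1/10}(\mu)$. By Lemma \ref{l:s}, the event $B_x:=\{s_\lambda(x)\ge s/2,\ s_\mu(x)\ge s'/2\}$ has probability at least $3/5$. So $\sum_x\e[W_\lambda(x)\indic_{B_x}]\ge m(\theta)/2$ by \eqref{e:W}. Now \eqref{e:exact} gives $\hR(\lambda,\mu)\ge\frac18m(\theta)\Phi(s)q(s,s')$, and $m(\theta)\Phi(s)=1/10$.

(ii) Apply Lemma \ref{l:s} with $\delta=K^{-1/2}$, using $1/K$ in its first bound and $K$ in its second. The ratios $s_\lambda(x)/\sigma(\lambda)$ and $s_\mu(x)/\sigma(\mu)$ then both lie in $[1/\omega,\omega]$, except with probability at most $6K^{-1/2}$. By Lemma \ref{l:transfer}, the same holds at $x=X_{T_\lambda}$, except with probability at most $5K^{-1/4}$. Conclude with \eqref{e:exact2} and the observation following \eqref{e:q}.
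\end{proof}

\begin{lemma}\label{l:W}
Under {\rm(W)}, for every trap law and every $c>0$, we have $\hR(\lambda,c\lambda)-q(\sigma(\lambda),c\,\sigma(\lambda))\to0$ as $\lambda\to0$.
\end{lemma}
\begin{proof}
For $K\ge1$, we have $m(\theta_K)/m(\theta_{1/K})=K^2\Phi(\sigma_{1/K})/\Phi(\sigma_K)\le K^2$. Since $m$ is monotone and regularly varying with index $-1$, the ratio $\theta_{1/K}/\theta_K$ stays bounded as $\lambda\to0$. Hence $\sigma_K/\sigma_{1/K}=k(\theta_{1/K})/k(\theta_K)\to1$, and $\beta$ in Lemma \ref{l:comp} can be taken arbitrarily close to $1$.

Concavity of $J$ gives $\theta_K(\lambda)\le\theta_1(K\lambda)\le\theta_{1/K}(\lambda)$. So $\kappa$ is slowly varying, and $\sigma(c\lambda)\sim c\,\sigma(\lambda)$.
\end{proof}

\subsection{From exponential times to fixed times}

\begin{lemma}\label{l:tauber}
Let $0\le\alpha<1$ and let $F$ be as in \eqref{e:F}. Then $R(t,(h-1)t)\to\Asl_\alpha(1/h)$ for all $h>1$ if and only if
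\begin{equation}\label{e:hyp}
\hR(\lambda,c\lambda)\longrightarrow F(c)\quad\text{as }\lambda\to0,\qquad\text{for all }c>0.
\end{equation}
The same equivalence holds for $R^\tau$ and $\hR^\tau$, with convergence in probability.
\end{lemma}
\begin{proof}
We first note that
\begin{equation}\label{e:asl}
\int_0^\infty\!\!\int_0^\infty\lambda\mu\,\ee^{-\lambda u-\mu v}\Asl_\alpha\Big(\frac u{u+v}\Big)\d u\d v=F(\mu/\lambda).
\end{equation}
This is trivial for $\alpha=0$. For $\alpha>0$ and $c=\mu/\lambda$, the left-hand side equals $\frac{\sin(\alpha\pi)}\pi\int_0^\infty\frac{c\,y^{\alpha-1}}{(1+y)(c+y)}\d y$, which is computed by partial fractions. The ``only if'' statements follow by dominated convergence.

Assume \eqref{e:hyp}. Let $p_u(x,y)$ be the quenched kernel of $X$, and put $\epsilon_r(x):=\p_x^\tau(X_{T_{1/r}}\ne x)$. For $v\le r$, the density of $T_{1/r}+v$ is at most $\ee$ times that of $T_{1/r}$. Hence
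\[
(1-\epsilon_r(x))(1-p_v(x,x))\le\p_x^\tau(X_{T_{1/r}+v}\ne x)\le\ee\,\epsilon_r(x),
\]
and so $1-p_v(x,x)\le4\epsilon_r(x)$. Since $p_{u+v}(x,\cdot)\ge p_v(x,x)p_u(x,\cdot)$, we get
\begin{equation}\label{e:TV}
\|p_{u+v}(x,\cdot)-p_u(x,\cdot)\|_{\rm TV}\le4\epsilon_r(x),\qquad u\ge0,\ 0\le v\le r.
\end{equation}
Note that $\e^\tau\epsilon_r(X_{T_\lambda})=1-\hR^\tau(\lambda,1/r)$.

Fix $K>0$ and $\delta,\delta'\in(0,1)$, and put $s=(h-1)t$. We apply the Markov property at $T_{K/t}$, on the event $\{T_{K/t}\le t\}$. By \eqref{e:TV}, for $t'\in[t,t+\delta't]$,
\[
|R^\tau(t',s)-R^\tau(t,s)|\le\ee^{-K}+4\big(1-\hR^\tau(K/t,1/(\delta't))\big).
\]
For $s'\in[s,s+\delta t]$, \eqref{e:TV} also gives $|R^\tau(t',s')-R^\tau(t',s)|\le4\,\e^\tau\epsilon_{\delta t}(X_{t'})$. The uniform density on $[t,t+\delta't]$ is at most $\ee^2/\delta'$ times the density of $T_{1/t}$. Let $\bar R^\tau_t$ be the average of $R^\tau$ over $[t,t+\delta't]\times[s,s+\delta t]$. We obtain
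\[
\limsup_{t\to\infty}\e|R^\tau(t,s)-\bar R_t^\tau|\le\ee^{-K}+4\Big(1-F\Big(\frac1{K\delta'}\Big)\Big)+\frac{4\ee^2}{\delta'}\Big(1-F\Big(\frac1\delta\Big)\Big).
\]
Since $F(\infty)=1$, this bound vanishes when $\delta\to0$, then $\delta'\to0$, then $K\to\infty$.

The functions $\ee^{-\lambda u-\mu v}$ span a dense subspace of $L^1((0,\infty)^2)$, and $0\le R^\tau\le1$. So \eqref{e:hyp} and \eqref{e:asl} imply that $\e\bar R^\tau_t$ converges to the average of $\Asl_\alpha(u/(u+v))$ over $[1,1+\delta']\times[h-1,h-1+\delta]$. Under the quenched hypothesis, $\bar R_t^\tau$ itself converges in $L^1(\p)$ to this average. Continuity of $\Asl_\alpha$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:scaling}}\label{s:scaling}

\subsection{Sufficiency}\label{ss:suff}
Assume (T$_\alpha$) and (W). For later use we allow $\alpha=1$, with $V_1(u)=u$. Let $b=b(N)\to\infty$ satisfy $J(1/N,1/b)\to1$; for instance, $b=1/\theta_1(1/N)$. For $\alpha<1$ this requirement is \eqref{e:b}, by the asymptotics of $\Phi$ and $k$.

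Regular variation gives $J(l/N,\vartheta/b)\to l^\alpha/\vartheta$ for all $l,\vartheta>0$. By Lemma \ref{l:S} and \eqref{e:chi}, $\e S_{l/N}(\ex_{\vartheta/b})$ has the same limit. The continuity theorem for Laplace transforms of monotone functions \cite[XIII.1]{Fe} then gives $\e S_{l/N}(bu)\to ul^\alpha$.

We now use the block argument that is classical for the range of a walk. By \eqref{e:subadd}, $S_{l/N}(bu)$ is at most a sum of $n$ independent copies of $S_{l/N}(bu/n)$. The mean of the difference tends to $0$. By Lemma \ref{l:S}, the variance of the sum is at most $2u^2l^{2\alpha}/n+o(1)$. Since $n$ is arbitrary,
\begin{equation}\label{e:LLN}
S_{l/N}(bu)\longrightarrow ul^\alpha\quad\text{in }L^1.
\end{equation}

Take $0=u_0<\dots<u_j$ and $l_1,\dots,l_j>0$. Put $\Delta_i(x):=(L_{bu_i}(x)-L_{bu_{i-1}}(x))/N$. Integrating over $\tau$,
\[
\e\exp\Big(-\sum_il_i\frac{A_{bu_i}-A_{bu_{i-1}}}N\Big)=\e\exp\Big(-\sum_x\chi\Big(\sum_il_i\Delta_i(x)\Big)\Big).
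\]
By concavity, the defect $\sum_i\chi(y_i)-\chi(\sum_iy_i)$ is nonnegative and nondecreasing in each $y_i$. The total defect over $x$ is thus at most its value when every $l_i$ is replaced by $\max_il_i$. The mean of the latter tends to $0$ by \eqref{e:LLN}. So the last display converges to $\exp(-\sum_i(u_i-u_{i-1})l_i^\alpha)$.

The finite-dimensional laws of $A_{b\cdot}/N$ therefore converge to those of $V_\alpha$. By inversion, those of $A^{-1}(N\cdot)/b$ converge to those of $V_\alpha^{-1}$. For nondecreasing processes with a continuous limit, this implies convergence in law for the locally uniform topology \cite[Theorem 3]{Bi}.

\subsection{Necessity}
Assume (a), and write $b=b(N)$. For $l,\vartheta>0$ and $y:=l^\alpha/\vartheta$,
\[
\p(\zeta_{l/N}<\ex_{\vartheta/b})=\e\exp\Big(-\frac{\vartheta A^{-1}(T_{l/N})}b\Big)\longrightarrow\p\big(V_\alpha(\ex_\vartheta)>T_l\big)=\frac y{1+y}.
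\]
It follows that $b$ is equivalent to the solution $\tilde b$ of $\p(\zeta_{1/N}<\ex_{1/\tilde b})=1/2$. So we may assume that $b$ is continuous and tends to infinity. By Lemma \ref{l:J},
\begin{equation}\label{e:sand}
\frac y{1+y}\le\liminf_NJ(l/N,\vartheta/b)\le\limsup_NJ(l/N,\vartheta/b)\le y.
\end{equation}
Put $m_N:=m(1/b)$ and $z_N:=1/(Nk(1/b))$, so that $J(l/N,1/b)=m_N\Phi(lz_N)$. Then $m_N\to\infty$ and $z_N\to0$.

Fix $l\in(0,1)$. For small $s$, choose $N=N(s)\to\infty$ with $m_N\Phi(s)=l^\alpha$. By \eqref{e:sand}, the limit points of $s/z_N$ as $s\to0$ lie in $[l,\,l(1-l^\alpha)^{-1/\alpha}]$. By \eqref{e:sand} again, for every $c>0$ the limit points of $\Phi(cs)/\Phi(s)=l^{-\alpha}m_N\Phi(cs)$ lie in
\[
\Big[\frac{c^\alpha}{1+(cl)^\alpha},\ \frac{c^\alpha}{1-l^\alpha}\Big].
\]
Letting $l\to0$ proves (T$_\alpha$).

Now $J(l/N,\vartheta/b)\sim l^\alpha J(1/N,\vartheta/b)$. Letting $l\to0$ in \eqref{e:sand} gives $J(1/N,\vartheta/b)\to1/\vartheta$. With $\rho_N:=k(2/b)/k(1/b)\in[1,2]$,
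\[
\frac12+o(1)=\frac{J(1/N,2/b)}{J(1/N,1/b)}=\frac{\rho_N}2\,\frac{\Phi(z_N/\rho_N)}{\Phi(z_N)}=\frac{\rho_N^{1-\alpha}}2+o(1).
\]
Hence $\rho_N\to1$. Since $b$ is continuous and $k$ is monotone, (W) follows. \qed

\begin{proof}[Proof of Corollary \ref{c:directed}]
The walk is transient, so (W) holds. Almost surely, $Y_u/u\to v$ and $A^{-1}(t)\to\infty$. Hence each of the stated convergences holds for $X$ if and only if it holds for $vA^{-1}$. Apply Theorem \ref{t:scaling}, with $G(b)\to1/\gamma$.
\end{proof}

\section{Proof of Theorem \ref{t:aging}}\label{s:aging}

Under (T$_\alpha$) and (W), Lemma \ref{l:W} and \eqref{e:F} give \eqref{e:hyp}, and Lemma \ref{l:tauber} gives the arcsine law.

Conversely, assume the arcsine law, so that \eqref{e:hyp} holds. We have $F(0+)=0$ and
\begin{equation}\label{e:ends}
F(1/c)\le c^{-\alpha},\qquad1-F(c)\le c^{\alpha-1},\qquad c>1.
\end{equation}
The two exponents in \eqref{e:ends} add up to $-1$, and both constants equal $1$. The first fact will bound the oscillation of $\log\kappa$. The second will show that this oscillation vanishes.

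\medskip\noindent\emph{Step 1: the scales $\sigma_K$ are comparable.}
Fix $c<1$. For small $s$, choose $\mu<\lambda$ with $\sigma_{1/10}(\lambda)=s$ and $\sigma_{1/10}(\mu)=cs$. Since $\sigma_{1/10}(l)/l$ is nonincreasing, $\mu\le c\lambda$. By \eqref{e:q} and Lemma \ref{l:comp}(i),
\[
\frac{\Phi(cs)}{\Phi(s)}-c\le q(s,cs)\le80\hR(\lambda,c\lambda)\longrightarrow80F(c),\qquad s\to0.
\]
As $F(0+)=0$, for every $K\ge1$ there is $C=C(K)\ge1$ with $\Phi(Cs)\ge K\Phi(s)$ for all small $s$. For small $\lambda$, this gives $J(\lambda/C,\theta_K(\lambda))\le1\le J(C\lambda,\theta_{1/K}(\lambda))$. Hence $\theta_1(\lambda/C)\le\theta_K(\lambda)\le\theta_{1/K}(\lambda)\le\theta_1(C\lambda)$, and
\begin{equation}\label{e:ratio}
\frac{\sigma_K(\lambda)}{\sigma_{1/K}(\lambda)}\le\frac{\kappa(C\lambda)}{\kappa(\lambda/C)}\le C^2.
\end{equation}

\medskip\noindent\emph{Step 2: the key inequality.}
Fix $c>1$ and $\beta\in(0,1)$. Suppose that, along some sequence $\lambda\to0$, the bounds \eqref{e:comp} hold with this $\beta$ for both $(\lambda,c\lambda)$ and $(c\lambda,\lambda)$. We claim that, along this sequence,
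\begin{equation}\label{e:key}
\liminf\frac{\kappa(\lambda)}{\kappa(c\lambda)}\ge\beta^2-c^{\alpha-1}-c^{-\alpha}.
\end{equation}
Put
\[
\rho:=\frac{\sigma(c\lambda)}{\sigma(\lambda)}\in[1,c],\qquad\varphi:=\frac{\Phi(\sigma(c\lambda))}{\Phi(\sigma(\lambda))}\in[1,c],\qquad q:=q(\sigma(\lambda),\sigma(c\lambda)).
\]
By definition, $q(\sigma(c\lambda),\sigma(\lambda))=q/\varphi$. So \eqref{e:comp}, \eqref{e:hyp} and \eqref{e:ends} give
\[
\beta q/\varphi\le c^{-\alpha}+o(1),\qquad\beta(1-q)\le c^{\alpha-1}+o(1).
\]
Together these imply $\varphi\ge\beta c^\alpha-c^{2\alpha-1}-o(1)$. On the other hand, \eqref{e:q} gives $\varphi-1\le\rho(1-q)\le\rho\,c^{\alpha-1}/\beta+o(1)$. Therefore $\rho/c\ge\beta^2-\beta c^{\alpha-1}-\beta c^{-\alpha}-o(1)$. Since $\rho/c=\kappa(\lambda)/\kappa(c\lambda)$, the claim follows.

\medskip\noindent\emph{Step 3: $\kappa$ is slowly varying.}
Take $K=10^4$. By \eqref{e:ratio} and Lemma \ref{l:comp}(ii), the bounds \eqref{e:comp} hold with a fixed $\beta_0>0$ whenever $\lambda$ and $\mu$ are small. Then \eqref{e:key} gives
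\begin{equation}\label{e:bounded}
\limsup_{\lambda\to0}\frac{\kappa(c\lambda)}{\kappa(\lambda)}\le\frac2{\beta_0^2}
\end{equation}
for all large $c$. By monotonicity, it holds for all $c\ge1$.

Let $\lambda_n\to0$. The functions $x\mapsto\log(\kappa(x\lambda_n)/\kappa(\lambda_n))$ are nondecreasing, vanish at $1$, and are $1$-Lipschitz in $\log x$. Along a subsequence, they converge pointwise to a nondecreasing function $g$. By \eqref{e:bounded}, $g$ is bounded, so it has finite limits at $0$ and at $\infty$.

Take $\lambda=\lambda_n/x$ and $\mu=x\lambda_n$, with $x>1$. By \eqref{e:ratio}, the quantity $\omega$ of Lemma \ref{l:comp} satisfies
\[
\limsup_n\omega\le\frac{\exp\max\{g(Cx)-g(x/C),\ g(C/x)-g(1/(Cx))\}}{1-K^{-1/2}}.
\]
For fixed $K$, the numerator tends to $1$ as $x\to\infty$. Given any $\beta<1$, we can thus choose $K$ so that \eqref{e:comp} holds with this $\beta$ whenever $x$, and then $n$, is large. Now \eqref{e:key} with $c=x^2$ reads
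\[
\ee^{g(1/x)-g(x)}\ge\beta^2-x^{2\alpha-2}-x^{-2\alpha}.
\]
Letting $x\to\infty$ and then $\beta\to1$, we find $g(0+)\ge g(\infty)$. So $g\equiv0$. As the sequence $(\lambda_n)$ was arbitrary, $\kappa$ is slowly varying.

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{e:ratio}, $\sigma_K/\sigma_{1/K}\to1$ for every $K\ge1$. Lemma \ref{l:comp}(ii) gives $1-a(\sigma(\lambda))=\hR(\lambda,\lambda)+o(1)\to1-\alpha$. Since $\sigma$ is continuous, $a(0+)=\alpha$, which is (T$_\alpha$).

Finally, $\theta_1(\lambda)=\kappa(\lambda)\Phi(\lambda/\kappa(\lambda))$ is regularly varying with index $\alpha>0$. Choose $c$ with $c^\alpha>2$. For small $\lambda$,
\[
k(2\theta_1(\lambda))\le\kappa(c\lambda)\sim k(\theta_1(\lambda)).
\]
Since $\theta_1$ is continuous, $k$ is slowly varying, which is (W). \qed

\section{Proof of Theorem \ref{t:quenched}}\label{s:quenched}

\subsection{Sufficiency}
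Assume (T$_\alpha$) and (I). Then (W) holds, and so does \eqref{e:hyp}. By Lemma \ref{l:tauber}, it suffices to show that $\hR^\tau(\lambda,\mu)-\hR(\lambda,\mu)\to0$ in $L^1$, where $\mu=c\lambda$ and $c$ is fixed.

Let $\zeta'$ be the first mark after $\zeta_\lambda$ in an independent family of marks with parameter $\mu$. Put $\theta=\theta_K((\lambda\wedge\mu)/2)$ and
\[
D(\tau):=\p^\tau(Y_{\zeta_\lambda}=Y_{\zeta'},\ \zeta'<\ex_\theta).
\]
By Lemma \ref{l:J},
\[
\e|\hR^\tau(\lambda,\mu)-D|\le\p(2T_\lambda>A_{\ex_\theta})+\p(2T_\mu>A_{\ex_\theta})\le\frac2{1+K}.
\]
Replace $\tau_y$ by an independent copy $\tau'_y$, keeping the path and the marks at all other sites. The event defining $D$ is unchanged unless $y$ carries a mark of either family before $\ex_\theta$, in one of the two environments. With $s=(\lambda+\mu)/k(\theta)$, \eqref{e:marked} shows that $D$ changes by at most $w_\theta(y)(f(s\tau_y)+f(s\tau'_y))$.

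The Efron--Stein inequality \cite{ES} bounds the variance by half the sum of the mean squares of these changes. Since $f^2\le f$,
\[
\operatorname{Var}D\le2\Phi(s)\sum_yw_\theta(y)^2=2J(\lambda+\mu,\theta)\,\frac{\sum_yw_\theta(y)^2}{m(\theta)}.
\]
By concavity, $J(\lambda+\mu,\theta)\le2K(1+c)/(1\wedge c)$. So the variance tends to $0$ by (I). Now let $K\to\infty$.

\subsection{Necessity}
Quenched convergence in probability implies annealed convergence, so (T$_\alpha$) holds by Theorem \ref{t:aging}. By Lemma \ref{l:tauber}, $\hR^\tau(\lambda,c\lambda)\to F(c)$ in $L^2$. Fix $c<1$ and $\delta<1/2$, and put
\[
\theta=\theta_\delta(\lambda),\qquad s=\sigma_\delta(\lambda),\qquad u=\frac2{cs},\qquad Z:=\sum_yw_\theta(y)\indic_{\{\tau_y>u\}}.
\]
We have $m(\theta)\Phi(s)=\delta$, so (T$_\alpha$) shows that $\e Z=m(\theta)\p(\tau_o>u)$ has a positive limit. Also $\operatorname{Var}Z\le\e Z$. By the Cauchy--Schwarz inequality,
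\[
\e[Z\hR^\tau(\lambda,c\lambda)]/\e Z\longrightarrow F(c).
\]
By Lemma \ref{l:s}, the event $B_y:=\{s_\lambda(y)\ge s/2\}$ has probability at least $1-2\delta$. On $B_y\cap\{\tau_y>u\}$, the term $y$ of \eqref{e:exact} is at least $W_\lambda(y)/4$, by \eqref{e:mono}. Using \eqref{e:W}, we get
\[
\frac{\e[Z\hR^\tau(\lambda,c\lambda)]}{\e Z}\ge\frac{\sum_yw_\theta(y)\e[W_\lambda(y)\indic_{B_y}]}{4m(\theta)}\ge\frac14\Big((1-2\delta)\frac{\sum_yw_\theta(y)^2}{m(\theta)}-\delta\Big).
\]
As $\theta_\delta(\lambda)$ takes all small values,
\[
\limsup_{\theta\to0}\frac{\sum_yw_\theta(y)^2}{m(\theta)}\le\frac{4F(c)+\delta}{1-2\delta}.
\]
Letting $c$ and $\delta$ tend to $0$ gives (I). \qed

\section{Proof of Theorem \ref{t:sum}}\label{s:sum}

(i) We have $\hR(\lambda,\lambda)=\lambda^2\int_0^\infty\ee^{-\lambda t}\d(t^2\Pi(t)/2)$. By Karamata's theorem, $\Pi(T)\to1-\alpha$ if and only if $\hR(\lambda,\lambda)\to1-\alpha$. By \eqref{e:exact2},
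\[
\hR(\lambda,\lambda)=1-\e\,a(s_\lambda(X_{T_\lambda})).
\]
Lemmas \ref{l:s} and \ref{l:transfer} show that $s_\lambda(X_{T_\lambda})\to0$ in probability. This proves the direct statement.

The converse follows from Lemma \ref{l:W} under (W), and from Lemma \ref{l:comp}(i) when $\alpha=1$. It remains to treat the case $\hR(\lambda,\lambda)\to1$.

Put $\theta=\theta_1(\lambda)$, $s=\sigma(\lambda)$ and $\chi_x=\chi(\lambda L_{\ex_\theta}(x))$. Given $Y$ and $\ex_\theta$, the numbers of marks before $\ex_\theta$ at different sites are independent. The site $x$ has no mark with probability $\ee^{-\chi_x}$. Let $u_x\le\chi_x$ be the probability that it has exactly one. Put $S=\sum_x\chi_x$ and $U=\sum_xu_x\le S$.

By Lemma \ref{l:S} and \eqref{e:chi}, $S$ is bounded in $L^2$ and $\e\sum_xu_x^2\to0$. Moreover,
\[
\e U=m(\theta)\,\e[s\tau_o\ex\,\ee^{-s\tau_o\ex}]=m(\theta)\,s\Phi'(s)=a(s).
\]
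Consider the event that there are exactly two marks before $\ex_\theta$, at different sites. It gives
\[
1-\hR(\lambda,\lambda)\ge\frac12\,\e\Big[\ee^{-S}\Big(U^2-\sum_xu_x^2\Big)\Big].
\]
So $U\to0$ in probability. By uniform integrability, $a(\sigma(\lambda))=\e U\to0$, which is (T$_0$).

\medskip
(ii) If $\p(X_{th}=X_t)\to1$ for all $h$, then $\Pi(T)\to1$, and (T$_0$) holds by (i). Conversely, under (T$_0$), \eqref{e:mono} and \eqref{e:exact} give
\[
1-\hR(\lambda,c\lambda)\le(1\vee c^{-1})(1-\hR(\lambda,\lambda))\longrightarrow0.
\]
Apply Lemma \ref{l:tauber} with $\alpha=0$.

\medskip
(iii) If the limits exist, then $\Pi(T)$ converges by dominated convergence. Call its limit $1-\alpha$. Then (T$_\alpha$) holds by (i). The converse is Theorem \ref{t:aging} for $0<\alpha<1$, and (ii) for $\alpha=0$.

For $\alpha=1$, Section \ref{ss:suff} gives $(A^{-1}(Nh)-A^{-1}(N))/b\to h-1$ in probability. Given $\tau$, the time $A^{-1}(N)$ is a stopping time for $Y$. With $h':=(h-1)/2$, two applications of the strong Markov property give
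\begin{align*}
\p(X_{Nh}=X_N)&\le\p\big(Y\text{ visits $o$ during }[h'b,hb]\big)+o(1)\\
&\le\frac{G((h+1)b)-G(h'b)}{G(b)}+o(1).
\end{align*}
This tends to $0$ by (W). \qed

\end{document}
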